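# A short proof of the jigsaw percolation threshold for random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollobás, Cooley, Kang and Koch determined the order of the threshold for jigsaw percolation on the $j$-sets of a pair of random $k$-uniform hypergraphs. We give a short, self-contained proof of their theorem for all $1\le j<k$. It consists of two first-moment estimates, one greedy search and one coupling. The graph case, which the original proof quotes, is proved along the way.

## 1. Introduction

Fix integers $1\le j<k$. In the random double hypergraph $H=H_k(n,p_1,p_2)$, each $k$-subset of $[n]$ is a *red edge* with probability $p_1$ and a *blue edge* with probability $p_2$. All these choices are independent, so an edge may have both colours. Two distinct $j$-subsets of $[n]$ are *red-adjacent* if some red edge contains both, and *blue-adjacent* if some blue edge contains both.

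The *$j$-jigsaw process* starts with every $j$-set forming its own cluster. Two clusters are *joined* if there is both a red adjacency and a blue adjacency between them. In each round, every connected component of the relation "joined" is merged into one cluster. We say that $H$ *$j$-percolates* if the process ends with a single cluster. Logarithms are natural.

**Theorem 1.** *For all $1\le j<k$ there is a constant $c=c(k,j)>0$ such that the following holds for all sufficiently large $n$.*

*(i) If $p_1p_2\le \dfrac{1}{c\,n^{2k-2j-1}\log n}$, then $H$ $j$-percolates with probability at most $4/n$.*

*(ii) If $p_1p_2\ge \dfrac{c}{n^{2k-2j-1}\log n}$ and $\min\{p_1,p_2\}\ge \dfrac{c\log n}{n^{k-j}}$, then $H$ $j$-percolates with probability at least $1-4/n$.*

With $o(1)$ in place of $4/n$, this is the main theorem of Bollobás, Cooley, Kang and Koch [2].

### Previous work

Jigsaw percolation was introduced by Brummitt, Chatterjee, Dey and Sivakoff [4] and studied further by Gravner and Sivakoff [9]. Bollobás, Riordan, Slivken and Smith [3] proved the graph case $k=2$, $j=1$. For graphs, Cooley, Kapetanopoulos and Makai [7] later found the sharp threshold $p_1p_2\sim 1/(4n\log n)$, and Cooley and Gutiérrez [5] extended the method of [3] to more colours.

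The only proof of the hypergraph theorem that I know of is the one in [2].

- For (i), it encodes edge-minimal configurations by pairs of matrices ("blueprints") and counts them with a two-phase reconstruction algorithm. It also uses the threshold for $j$-connectedness from [6].
- For (ii), it reduces to the graph theorem of [3] by splitting the vertex set and then inducting on $j$. Each inductive step uses a second round of edges to deal with exceptional vertices.
- The graph theorem is itself proved in [3] with three rounds of edges: a two-regime exploration up to size $(\log n)^{3/2}$, a doubling algorithm up to size $n/16$, and a final absorption step.

### What is new

The contribution is a simpler proof. It rests on three changes.

1. **Witnesses with equally many edges of each colour.** For (i), we keep a connected family of $r$ edges in one colour. Of the other colour we remember only an unordered set of $r$ edges, and these sets are counted by one binomial coefficient. The probability of a witness depends only on $p_1p_2$. Blueprints, edge-minimality and the connectedness threshold are not needed.

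2. **A first moment in place of the growth analysis.** For graphs, one union bound shows that growth cannot stop at any size between $\frac14\log n$ and $n-1$. This replaces the second exploration regime, the doubling algorithm and the absorption step. A crude greedy search reaches size $\frac14\log n$.

3. **One coupling in place of the induction.** The graph result comes with an arbitrarily small polynomial failure probability. It therefore applies to the links of all $(j-1)$-sets at once, and there are no exceptional vertices.

Several ideas are inherited. Looking at the first cluster of logarithmic size is the argument of Aizenman and Lebowitz [1], used in [2, 3, 9]. Our count in Section 2 resembles that of [9, Section 3], and [2] also distinguishes cases by the colour with fewer edges. Restarting a failed greedy search comes from [3], and the use of links comes from [2]. Lemma 4 is a two-colour version of the textbook proof of the Erdős–Rényi connectivity theorem [8].

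No result from these papers is assumed. Apart from elementary inequalities, we use only Cayley's formula: there are $t^{t-2}$ trees on $t$ labelled vertices.

### Conventions

Put $d=k-j$ and $K=\binom kj$. Given a red graph and a blue graph on the same vertex set, call a set of vertices *doubly connected* if it induces a connected subgraph of each. This applies in particular to the two adjacency graphs on the $j$-sets.

Each round of the jigsaw process can be carried out by merging two joined clusters at a time, along a spanning forest of the relation "joined". We always view the process in this way. By induction, every cluster that arises is doubly connected. When the process ends, no two distinct clusters are joined.

## 2. Proof of part (i)

Let $\Gamma$ be the graph on all $k$-subsets of $[n]$ in which two sets are adjacent if they share at least $j$ elements. It has at most $n^k$ vertices and maximum degree at most $Kn^d$. For a family $F$ of $k$-sets, let $\partial F$ be the family of $j$-sets contained in some member of $F$, so that $|\partial F|\le K|F|$.

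An *$r$-witness* is a pair $(F,F')$ of families of $k$-sets such that

- $|F|=|F'|=r$;
- $F$ induces a connected subgraph of $\Gamma$;
- every member of $F'$ contains two distinct members of $\partial F$.

The witness is *present* in $H$ if all members of $F$ are edges of one colour and all members of $F'$ are edges of the other colour.

**Percolation produces a witness.** Suppose that $H$ $j$-percolates, and let $S$ be the first cluster with at least $K\log n$ members. It is the union of two clusters with fewer than $K\log n$ members, so $|S|<2K\log n$.

For each colour $i$, take a spanning tree of $S$ in the adjacency graph of that colour. For each tree edge $JJ'$, choose an edge of $H$ of colour $i$ containing $J\cup J'$. Let $F_i$ be the set of chosen edges.

Every member of $F_i$ contains two distinct members of $S$, and $S\subseteq\partial F_i$. Moreover, $F_i$ is connected in $\Gamma$, because tree edges with a common end yield equal or adjacent $k$-sets. Finally,
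$$\log n\le |S|/K\le |F_i|<|S|<2K\log n .$$

Let $F$ be the smaller of $F_1,F_2$ (either one in a tie), let $r=|F|$, and let $F'$ consist of any $r$ members of the other family. Since $S\subseteq\partial F$, the pair $(F,F')$ is an $r$-witness. It is present in $H$, and $\log n\le r\le 2K\log n$.

**Counting witnesses.** Fix $r$ in this range. A connected set of $r$ vertices of $\Gamma$ is determined by a depth-first walk around a spanning tree. The walk is specified by its starting vertex, its pattern of $2(r-1)$ forward and backward steps, and the destinations of its $r-1$ forward steps. So the number of choices for $F$ is at most
$$n^k\,4^{r-1}(Kn^d)^{r-1}\le n^j(4Kn^d)^r .$$

Two distinct $j$-sets together cover at least $j+1$ points, so at most $n^{d-1}$ of the $k$-sets contain both. Given $F$, the members of $F'$ therefore come from a list of at most $\frac12(Kr)^2n^{d-1}$ sets. By the bound $\binom ar\le(ea/r)^r$, the number of choices for $F'$ is at most
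$$\left(\tfrac12eK^2r\,n^{d-1}\right)^r\le\left(eK^3n^{d-1}\log n\right)^r .$$

Each $r$-witness is present with probability at most $2(p_1p_2)^r$. Take $c\ge4e^{j+2}K^4$. Then
$$
\mathbb P(H\ j\text{-percolates})
\le 2n^j\sum_{r\ge\log n}\left(4eK^4n^{2d-1}p_1p_2\log n\right)^r
\le 2n^j\sum_{r\ge\log n}e^{-(j+1)r}\le\frac4n .
$$
This proves (i). ∎

## 3. Spanning chains in two random graphs

Consider a red graph and a blue graph on a common vertex set. A vertex $v\notin X$ is *attached* to the set $X$ if it has both a red neighbour and a blue neighbour in $X$. A *chain of length $t$* is a sequence of distinct vertices $x_1,\dots,x_t$ in which each $x_s$ with $s\ge2$ is attached to $\{x_1,\dots,x_{s-1}\}$. The vertex set of a chain is doubly connected.

**Proposition 2.** *Fix $D\ge100$, and let $N$ be sufficiently large in terms of $D$. Let the red and blue graphs be independent binomial random graphs $G(N,q_1)$ and $G(N,q_2)$ on the same vertex set, where*
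$$q_1,q_2\ge\frac{D^2\log N}{N}\qquad\text{and}\qquad q_1q_2\ge\frac{D^2}{N\log N}.$$
*Then with probability at least $1-2N^{2-D/64}$ there is a chain containing all $N$ vertices.*

We use the elementary inequality
$$1-(1-q)^m\ge1-e^{-qm}\ge\tfrac12\min\{1,qm\}\qquad(0\le q\le1,\ m\ge1).\tag{1}$$

Put $L=\lceil\frac14\log N\rceil$ and
$$w_t=\min\{1,q_1t\}\cdot\min\{1,q_2t\}.$$
The vertices outside a fixed $t$-set are attached to it independently, each with probability
$$\pi_t=\bigl(1-(1-q_1)^t\bigr)\bigl(1-(1-q_2)^t\bigr)\ge w_t/4 .\tag{2}$$

The number $w_t$ is one of $1$, $q_1t$, $q_2t$ and $q_1q_2t^2$. The hypotheses give $q_1,q_2\ge D/N$ and $q_1q_2\ge D/(NL)$. Hence
$$
w_t\ge\frac{Dt^2}{NL}\quad\text{for }1\le t\le L,
\qquad
w_t\ge\frac{Dt}{N}\quad\text{for }L\le t\le N/D.\tag{3}
$$

**Lemma 3.** *With probability at least $1-\exp(-N^{1/5})$ there is a chain of length $L$.*

*Proof.* Let $m=\lfloor N/(2L)\rfloor\ge N/(3L)$, and fix disjoint vertex sets $V_1,\dots,V_L$, each of size $2m$. We make up to $m$ attempts to build a chain, stopping at the first success.

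An attempt starts by choosing any remaining vertex $x_1\in V_1$. At step $t=1,\dots,L-1$, we examine, in both colours, all pairs between $\{x_1,\dots,x_t\}$ and the remaining vertices of $V_{t+1}$. If one of these vertices is attached to $\{x_1,\dots,x_t\}$, we choose one such vertex as $x_{t+1}$. Otherwise the attempt fails, and we delete $x_1,\dots,x_t$.

No pair is examined twice. Indeed, a pair $uv$ with $u\in V_s$, $v\in V_{t+1}$ and $s\le t$ can be examined only at step $t$ of an attempt that chooses $u$, and at most one attempt chooses $u$. Also, an attempt deletes at most one vertex from each $V_s$, so at least $m$ vertices always remain in each.

By (2) and (3), $m\pi_t\ge\frac D{12}(t/L)^2\ge(t/L)^2$ for $t\le L$. So by (1), conditionally on everything examined earlier, step $t$ succeeds with probability at least
$$1-(1-\pi_t)^m\ge\tfrac12(t/L)^2 .$$
Each attempt therefore succeeds with conditional probability at least
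$$2^{-L}\left(\frac{L!}{L^L}\right)^2\ge(2e^2)^{-L}\ge e^{-3L}\ge e^{-3}N^{-3/4}.$$
All $m$ attempts fail with probability at most $\exp(-e^{-3}N^{-3/4}m)\le\exp(-N^{1/5})$. ∎

Call a vertex set *stuck* if it is doubly connected and no vertex outside it is attached to it.

**Lemma 4.** *With probability at least $1-N^{2-D/64}$ there is no stuck set $X$ with $L\le|X|<N$.*

*Proof.* By Cayley's formula, a fixed $t$-set is connected in colour $i$ with probability at most
$$\min\{1,t^{t-2}q_i^{t-1}\}\le\bigl(\min\{1,q_it\}\bigr)^{t-1}.$$
The two colours are independent, and the edges inside the set are independent of those leaving it. So the expected number $\mu_t$ of stuck $t$-sets satisfies
$$\mu_t\le\binom Nt\,w_t^{\,t-1}(1-\pi_t)^{N-t}.$$
It suffices to show that $\mu_t\le N^{1-D/64}$ for $L\le t<N$.

*Case $L\le t\le N/D$.* Put $y=Nw_t/t$, so that $y\ge D$ by (3). We have
$$\binom Nt w_t^{\,t-1}\le\frac{eN}{t}(ey)^{t-1}\le N(ey)^t
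\qquad\text{and}\qquad
(N-t)\pi_t\ge\frac N2\cdot\frac{w_t}4=\frac{yt}8 .$$
Since $ey\le e^{y/16}$ for $y\ge100$, it follows that
$$\mu_t\le N(ey)^te^{-yt/8}\le Ne^{-yt/16}\le Ne^{-DL/16}\le N^{1-D/64}.$$

*Case $N/D<t<N$.* Now $q_it\ge D\log N$, so $1-\pi_t\le e^{-q_1t}+e^{-q_2t}\le2N^{-D}$. Using $\binom Nt\le N^{N-t}$ and $w_t\le1$, we get
$$\mu_t\le\left(2N^{1-D}\right)^{N-t}\le2N^{1-D}\le N^{1-D/64}.\qquad ∎$$

*Proof of Proposition 2.* The conclusions of both lemmas hold with probability at least $1-2N^{2-D/64}$. When they do, take a longest chain. Its length is at least $L$ by Lemma 3. Its vertex set is stuck, since an attached vertex would extend the chain. By Lemma 4, its length is $N$. ∎

## 4. Proof of part (ii)

Put $D=64(j+2)$ and $\gamma=1/(2k^2k!)$, and take $c\ge2D^2/\gamma^2$. Let $N=n-j+1$. Call a $(j-1)$-set $I\subseteq[n]$ *good* if all $j$-sets containing $I$ lie in the same final cluster. (When $j=1$, the only choice is $I=\varnothing$.)

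We first show that a fixed $I$ is good with probability at least $1-2N^{-j}$.

**The coupling.** For each colour $i$, each $k$-set $E\supseteq I$ and each pair $\{u,v\}\subseteq E\setminus I$, toss an independent coin that shows heads with probability $p_i/k^2$.

Each $E$ has fewer than $k^2$ coins of colour $i$. So the event that at least one of them shows heads has probability at most $p_i$, and these events are independent over all $(E,i)$. We may therefore couple the coins with $H$ so that $E$ is an edge of colour $i$ whenever one of its coins of colour $i$ shows heads.

Now define a red graph and a blue graph on the $N$ vertices of $[n]\setminus I$. The pair $uv$ is an edge of colour $i$ if at least one of its coins of colour $i$ shows heads. In that case the $j$-sets $I\cup\{u\}$ and $I\cup\{v\}$ are adjacent in colour $i$.

Each pair has $M=\binom{N-2}{d-1}$ coins of each colour, and no coin belongs to two pairs. The two graphs are therefore independent copies of $G(N,q_1)$ and $G(N,q_2)$, where $q_i=1-(1-p_i/k^2)^M$.

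**The hypotheses of Proposition 2.** For large $n$ we have $M\ge n^{d-1}/k!$. By (1) and the assumed lower bound on $p_i$,
$$q_i\ge\min\left\{\tfrac12,\ \gamma n^{d-1}p_i\right\}\ge\frac{2D^2\log n}{n}.\tag{4}$$
If both $q_i$ are less than $\frac12$, the first inequality in (4) gives
$$q_1q_2\ge\gamma^2n^{2d-2}p_1p_2\ge\frac{2D^2}{n\log n}.$$
Otherwise (4) gives the stronger bound $q_1q_2\ge D^2(\log n)/n$. Since $N/n\to1$, Proposition 2 applies for large $n$.

Thus, with probability at least $1-2N^{-j}$, there is a chain $x_1,\dots,x_N$ through $[n]\setminus I$. Suppose that $I\cup\{x_1\},\dots,I\cup\{x_t\}$ lie in one final cluster. The set $I\cup\{x_{t+1}\}$ has a red and a blue adjacency to this cluster. It must belong to the cluster, because distinct final clusters are not joined. By induction on $t$, the set $I$ is good.

**Conclusion.** Whether $I$ is good depends only on $H$, so it does not matter that different sets $I$ use different couplings. By the union bound, every $(j-1)$-set is good with probability at least
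$$1-2n^{j-1}N^{-j}\ge1-4/n .$$
In that event, any two $j$-sets sharing $j-1$ elements lie in the same final cluster. Any $j$-set can be turned into any other by exchanging one element at a time, so there is only one final cluster. This proves (ii). ∎

Theorem 1 follows, with $c=\max\{4e^{j+2}K^4,\ 2D^2/\gamma^2\}$.
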